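\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\rksat}{\mathrm{rk}\text{-}\mathrm{sat}_{\mathrm{linear}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathbb{F}}

\title{The linear algebraic approach to weak saturation\\ fails for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak saturation number $\wsat(K_n,F)$ is the least size of an $n$-vertex graph whose missing edges can be restored one by one, each restored edge completing a copy of $F$. The main source of lower bounds on this number is Kalai's linear algebraic approach. Terekhov and Zhukovskii observed that the best bound it provides has an integer slope in $n$, and deduced that it is not tight for infinitely many specially constructed $F$. We prove that it fails for almost all graphs, and by a constant factor. If $F$ is a uniformly random graph on $v$ vertices, then with high probability the best linear algebraic bound, over all fields, has slope $(1-1/\sqrt2+o(1))v$. The slope of $\wsat(K_n,F)$, in contrast, lies between $(1-1/\sqrt2+c)v$ and $(11/24+o(1))v$, where $c>0$ is an absolute constant. We prove the analogous statements for random graphs $F$ of every constant density.
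\end{abstract}

\section{Introduction}
\label{sc:intro}

Bootstrap percolation is a family of monotone cellular automata studied in statistical physics and in combinatorics. Its version for the edges of a graph goes back to Bollob\'as~\cite{Bol}. Fix a graph $F$ with at least one edge. A graph $H$ on $[n]=\{1,\ldots,n\}$ is {\it weakly $F$-saturated} if its non-edges can be added in some order so that each of them completes a new copy of $F$. The least number of edges in such a graph is the {\it weak saturation number} $\wsat(K_n,F)$. By a theorem of Alon~\cite{Alon}, the limit
$$
c_F=\lim_{n\to\infty}\frac{\wsat(K_n,F)}{n}
$$
exists. If $F$ has minimum degree $\delta\geq1$, then
\begin{equation}
\frac{\delta}{2}-\frac1{\delta+1}\leq c_F\leq\delta-1,
\label{eq:general}
\end{equation}
and both bounds can be attained~\cite{FGJ,TZcomb}. Ascoli and He~\cite{AH} described the rational values of $c_F$.

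The best known exact results, those for cliques~\cite{Alon,Frankl,Kalai84,Kalai85} and for balanced complete bipartite graphs~\cite{Kalai85,KMM}, rest on linear algebra. Let $W$ be a vector space spanned by vectors $\varphi(e)$, $e\in E(K_n)$. It is called {\it weakly $F$-saturated} if every copy of $F$ in $K_n$ is a {\it cycle}, that is, the vector of each edge of the copy lies in the span of the vectors of its other edges. Following~\cite{TZ}, we write $\rksat(K_n,F)$ for the largest dimension of such a space, over all fields. Adding an edge that completes a copy of $F$ does not change the span, which gives the following bound.

\begin{lemma}[\cite{Kalai85}, see also~\cite{BBMR}]
$\wsat(K_n,F)\geq\rksat(K_n,F)$.
\end{lemma}

Terekhov and Zhukovskii~\cite{TZ} initiated the study of the limitations of this bound. They proved that
\begin{equation}
\rksat(K_n,F)=\tilde a_Fn+O(1)
\label{eq:TZ}
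\end{equation}
for an {\it integer} $\tilde a_F$, and that the same holds when arbitrary matroids are allowed in place of vector spaces. So the bound is not tight whenever $c_F$ is not an integer. The gap certified by this argument is a rounding error, and the examples are designed to have a fractional $c_F$. Variants of the method that use multigraphs~\cite{TZ} or polymatroids~\cite{Ter} avoid the rounding. This leaves a basic question: how strong is linear algebra for an ordinary graph $F$, and does it give the right answer?

In this paper, we answer this question. Let $p\in(0,1)$ be a constant and let $F\sim G(v,p)$ be the binomial random graph on $v$ vertices. We write {\it whp} for `with probability tending to $1$ as $v\to\infty$'. The host graph is always complete, and the limit in $n$ is taken first. Set
$$
x_p=1-\sqrt{1-p},\qquad q(x)=2x-x^2,\qquad\text{so that}\quad q(x_p)=p\quad\text{and}\quad p/2<x_p<p.
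$$

\begin{theorem}
\label{th:main}
For every $p\in(0,1)$ there exists $c>0$ such that, for $F\sim G(v,p)$, whp
$$
\tilde a_F=(x_p+o(1))v\qquad\text{and}\qquad (x_p+c)v\leq c_F\leq\left(p-\frac{p^2(1-p)}{2(1+p)}+o(1)\right)v.
$$
\end{theorem}

Taking $p=1/2$, we obtain an absolute constant $\varepsilon>0$ such that almost every graph $F$ satisfies
$$
\rksat(K_n,F)<(1-\varepsilon)\,\wsat(K_n,F)\quad\text{for all large }n.
$$
For these graphs,~\eqref{eq:general} places $c_F/v$ between $1/4-o(1)$ and $1/2+o(1)$. Theorem~\ref{th:main} shows that linear algebra reaches exactly $1-1/\sqrt2=0.2928\ldots$, and that the truth is larger than this but at most $11/24$, up to $o(1)$ terms. In particular, the upper bound in~\eqref{eq:general}, which is tight for cliques and complete bipartite graphs, is off by a constant factor for almost all $F$ as well.

In Section~\ref{sc:symmetric}, we estimate the rank of a random subset of a highly symmetric matroid. This estimate is used in both of the next two sections.

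In Section~\ref{sc:rank}, we prove the upper bound on $\tilde a_F$. The difficulty is that the vector space may be tailored to $F$, so no union bound is available. We show that in {\it any} weakly saturated space, over any field, a few vertices can be made to collide along a formal arc. The collision splits off a tensor product of two codes, and this piece is symmetric enough to be analysed without further knowledge of the space.

In Section~\ref{sc:rigidity}, we show that generic rigidity in dimension $(x_p-o(1))v$ gives the matching lower bound on $\tilde a_F$. We also show that $F$ becomes rigid in a somewhat higher dimension once a few large cliques are added to it.

In Section~\ref{sc:wsat}, we prove the lower bound on $c_F$. We run the percolation process inside a rigidity matroid of dimension greater than $x_pv$. Now the rank may grow during the process, but we charge its growth to edges of the initial graph. The construction that gives the upper bound on $c_F$ is in the Appendix. Section~\ref{sc:open} lists the questions that we leave open.

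\section{Random subsets of symmetric matroids}
\label{sc:symmetric}

Let $M$ be a matroid on a finite set $E$, and let $\mathcal G$ be a group of its automorphisms. We call $(M,\mathcal G)$ {\it $(k,m)$-symmetric} if $\mathcal G$ has at most $k$ orbits and, for every $e\in E$, all orbits of the stabiliser of $e$ on $E\setminus\{e\}$ have size at least $m$. Let $E_\tau$ contain each element of $E$ independently with probability $\tau$.

\begin{lemma}
\label{lm:symmetric}
For every $\varepsilon\in(0,1)$ and every $k$ there exists $m$ such that, for every $(k,m)$-symmetric $(M,\mathcal G)$ and every $\theta\in[0,1]$,
$$
\mathbb E\rk(E_\theta)\geq\min_S\big(\rk S+\theta|E\setminus S|\big)-\varepsilon|E|,
$$
where $S$ ranges over unions of orbits of $\mathcal G$.
\end{lemma}

For one orbit, this is in essence the argument by which Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke~\cite{RM} proved that Reed--Muller codes achieve capacity on erasure channels. We use Talagrand's inequality~\cite[Corollary 1.2]{Tal} in the following form, where $c_0>0$ is an absolute constant. If an increasing event has probability $h(\tau)$ under the product measure with parameter $\tau\in(0,1)$, and every coordinate is pivotal with probability at most $\iota$, then $h'(\tau)\geq c_0h(\tau)(1-h(\tau))\log(1/\iota)$.

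\begin{proof}
We may assume that $\theta\geq\varepsilon$. Set $\lambda=\varepsilon/(4k+4)$ and $\delta=\varepsilon\lambda/8$. For $A\subseteq E$, let $r_A(\tau)=\mathbb E\rk(A\cap E_\tau)$. Then
$$
r_A'(\tau)=\sum_{e\in A}\mathbb P\big(e\notin\cl((A\cap E_\tau)\setminus\{e\})\big),
$$
so $r_A$ is concave. Let $h_e(\tau)=\mathbb P(e\in\cl(E_\tau\setminus\{e\}))$. This function depends only on the orbit of $e$, and $r_E'=\sum_e(1-h_e)$.

By Russo's formula, the pivotal probabilities for the event defining $h_e$ sum to $h_e'$. They are constant on orbits of the stabiliser of $e$, so each is at most $h_e'/m$. Talagrand's inequality gives $h_e'\geq\min\{\sqrt m,\frac{c_0}{2}h_e(1-h_e)\log m\}$. Hence, for large $m$, the set where $\delta<h_e<1-\delta$ is an interval of length at most $\delta$. Some interval $[\tau_1,\tau_2]\subseteq[\theta-\varepsilon/2,\theta]$ of length $\lambda$ avoids all these (at most $k$) intervals. Let $S$ consist of those $e$ for which $h_e\geq1-\delta$ on $[\tau_1,\tau_2]$. For $e\notin S$, we have $h_e\leq\delta$ on $[\tau_1,\tau_2]$.

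Let $\tau\in[\tau_1,\tau_2]$. In expectation, at most $\delta|E|$ elements of $E_\tau\setminus S$ lie in a circuit of $E_\tau$, and each of the others adds $1$ to the rank. Thus
\begin{equation}
0\leq r_S(\tau)+\tau|E\setminus S|-r_E(\tau)\leq\delta|E|.
\label{eq:coloops}
\end{equation}
Moreover, $r_E'(\tau)\leq|E\setminus S|+\delta|E|$. Together with~\eqref{eq:coloops}, this gives $r_S(\tau_2)-r_S(\tau_1)\leq2\delta|E|$. By concavity, $\rk S=r_S(1)\leq r_S(\tau_2)+2\delta|E|/\lambda$. Applying~\eqref{eq:coloops} again,
$$
r_E(\theta)\geq r_E(\tau_2)\geq\rk S+\theta|E\setminus S|-\left(\frac\varepsilon2+\delta+\frac{2\delta}\lambda\right)|E|\geq\rk S+\theta|E\setminus S|-\varepsilon|E|.\qedhere
$$
\end{proof}

\section{Linear weak saturation rank of typical graphs}
\label{sc:rank}

This section is devoted to the following theorem.

\begin{theorem}
\label{th:upper}
Let $F\sim G(v,p)$. Then whp $\tilde a_F\leq(x_p+o(1))v$.
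\end{theorem}

\subsection{Frames}

Let $X$ be a linearly ordered set. A {\it $(d,b)$-frame} on $X$ over a field $\F$ is a family of vectors $\alpha(u,w)\in\F^d$, indexed by ordered pairs of distinct elements of $X$, such that for every $u$ any $b$ of the vectors $\alpha(u,w)$ span $\F^d$. A {\it stress} of a graph $G$ with $V(G)\subseteq X$ is a non-zero map $\omega:E(G)\to\F$ such that
$$
\sum_{w\in N_G(u)}\omega_{uw}\,\alpha(u,w)=0\quad\text{for all }u\in V(G).
$$
A stress exists exactly when all minors of order $|E(G)|$ of this linear system vanish.

An {\it ordered graph} is a graph with a linear order on its vertices, and its {\it increasing copies} are its images under order-preserving injections into $X$. We call an ordered graph $G$ {\it $d$-dependent} if, for some $b$, there are arbitrarily large $(d,b)$-frames in which every increasing copy of $G$ has a stress. The field may depend on the frame.

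Our first lemma is close to the description of optimal spaces in~\cite[Section~2.1]{TZ}.

\begin{lemma}
\label{lm:frame}
If $\tilde a_F\geq d\geq1$, then $F$ is $d$-dependent for every order of its vertices.
\end{lemma}

\begin{proof}
Let $v=|V(F)|$. By~\eqref{eq:TZ}, there is a weakly $F$-saturated space of dimension at least $dn-O(1)$. Take its quotient by the span of the edges inside $[v]$, and keep the notation $\varphi$. For $u\notin[v]$, let $V_u$ be the span of $\varphi(uz)$, $z\in[v]$. For distinct $u,w\notin[v]$, some copy of $F$ inside $[v]\cup\{u,w\}$ contains the edge $uw$. Hence $\varphi(uw)\in V_u+V_w$, and the spaces $V_u$ span the quotient.

Choose $X\subseteq[n]\setminus[v]$ maximising $\dim\sum_{u\in X}V_u-(d-1/2)|X|$. The maximum is at least $n/2-O(1)$ and $\dim V_u\leq v$, so $|X|\to\infty$ as $n\to\infty$. By maximality, for $u\in X$ the space $V_u$ has dimension at least $d$ modulo $\sum_{w\in X\setminus\{u\}}V_w$. So there is a linear map $\pi_u$ to $\F^d$ that maps $V_u$ onto $\F^d$ and vanishes on $V_w$ for all $w\in X\setminus\{u\}$. It also vanishes on all edges inside $X\setminus\{u\}$. Set $\alpha(u,w)=\pi_u(\varphi(uw))$.

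Let $T\subseteq X\setminus\{u\}$ have size $v$, and let $z\in[v]$. Some copy of $F$ inside $T\cup\{u,z\}$ contains $uz$. Therefore $\pi_u(\varphi(uz))$ lies in the span of $\alpha(u,w)$, $w\in T$. So these vectors span $\F^d$, and $\alpha$ is a $(d,v)$-frame. Finally, the edges of a copy of $F$ in $X$ satisfy a non-trivial linear relation. Applying the maps $\pi_u$, we see that its coefficients form a stress.
\end{proof}

A frame is {\it homogeneous} if, for every $k$, each integer polynomial in the coordinates of $(\alpha(u_i,u_j))_{i\neq j\in[k]}$ vanishes either for all $u_1<\ldots<u_k$ or for none.

\begin{lemma}
\label{lm:homogeneous}
If $G$ is $d$-dependent, then there is a homogeneous $(d,b)$-frame on $\mathbb Q$, over an algebraically closed field, in which every increasing copy of $G$ has a stress. In this frame, for every $u$, any $d$ of the vectors $\alpha(u,w)$, $w>u$, are linearly independent. In particular, $G$ has more than $d$ vertices.
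\end{lemma}

\begin{proof}
The requirements form a set of first-order sentences in the language of fields, with constants for the coordinates of the vectors. By Ramsey's theorem, every finite subset of them holds on part of a sufficiently large frame witnessing the $d$-dependence, after passing to the algebraic closure. The compactness theorem gives the required frame.

If some $d$ of the vectors $\alpha(u,w)$, $w>u$, were dependent, then by homogeneity any $d$ of them would be, and no $b$ of them could span $\F^d$. Consequently, the least vertex in the support of a stress has degree greater than $d$.
\end{proof}

Similarly, we call an infinite ordered sequence $(y_i)_{i\in I}$ of points of $\F^r$ {\it homogeneous} if each integer polynomial in $k$ points vanishes on all tuples with increasing indices or on none. The next lemma collects standard facts about indiscernible sequences in algebraically closed fields.

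\begin{lemma}
\label{lm:sequence}
Let $\F$ be algebraically closed, and let $Y$ be the Zariski closure of a homogeneous sequence $(y_i)_{i\in I}$.
\begin{enumerate}
\item[(a)] $Y$ is irreducible.
\item[(b)] If a polynomial $P$ over $\F$ in $k$ points vanishes on all tuples with increasing indices, then $P(z_1,\ldots,z_k)=0$ for all points $z_1,\ldots,z_k$ of $Y$ with coordinates in any commutative $\F$-algebra.
\item[(c)] An integer polynomial that vanishes on one tuple with distinct indices vanishes on all tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $D$, and let $\nu(y)$ be the vector of all monomials of degree at most $D$ in $y$. Let $\mathcal L$ be the span of the vectors $\nu(y_i)$. Linear dependence is expressed by integer minors, so by homogeneity any $\dim\mathcal L$ of these vectors form a basis of $\mathcal L$. Hence a polynomial that vanishes at $y_i$ for infinitely many $i$ vanishes at all $y_i$. The ideal of $Y$ is therefore prime, which is (a).

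For (b), take $D=\deg P$ and view $P$ as a multilinear form in $\nu(z_1),\ldots,\nu(z_k)$. Take bases of $\mathcal L$ from $k$ successive blocks of indices. The form vanishes on the product of these bases, and hence on $\mathcal L^k$. A linear functional vanishing on $\mathcal L$ is a polynomial in the ideal of $Y$. So $\nu(z)\in\mathcal L\otimes R$ for every point $z$ of $Y$ over an algebra $R$, and (b) follows. For (c), reorder the variables so that the given tuple is increasing, and apply homogeneity and (b).
\end{proof}

\subsection{Splitting off an independent set}

Let $1\leq a\leq m$, and let $T$ be a finite set with $|T|\geq d$. Take $f_i\in\F^a$, $i\in[m]$, any $a$ of which are independent, and $g_u\in\F^d$, $u\in T$, any $d$ of which are independent. Consider the linear matroid on $[m]\times T$ whose linear dependencies are the matrices $\omega$ with
\begin{equation}
\sum_{i\in[m]}\omega_{iu}f_i=0\quad(u\in T),\qquad\sum_{u\in T}\omega_{iu}g_u=0\quad(i\in[m]).
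\label{eq:product}
\end{equation}
We call it an {\it $(a,d)$-product matroid} if it is invariant under all permutations of $[m]$ and of $T$. The solutions of~\eqref{eq:product} form the tensor product of two spaces of dimensions $m-a$ and $|T|-d$. So the rank is $m|T|-(m-a)(|T|-d)$. Every circuit has at least $(a+1)(d+1)$ elements, since a non-zero row of $\omega$ has more than $d$ non-zero entries and a non-zero column has more than $a$.

A bipartite graph with parts $[m]$ and $U$ is {\it $(a,d)$-free} if, for all sufficiently large $T$, its images under injections $U\to T$ are independent in every $(a,d)$-product matroid on $[m]\times T$.

The next lemma is the main step. It is modelled on the Horace method in interpolation~\cite{Hir} and on Whiteley's vertex splitting~\cite{Whi}. In those settings the vectors are given by explicit formulas, whereas our frame is arbitrary. For another use of representability to constrain symmetric matroids on graphs, in dimension two, see Tyomkyn~\cite{Tyo}.

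\begin{lemma}
\label{lm:split}
Let $G$ be a $d$-dependent ordered graph whose first $m$ vertices form an independent set $C$. Let $1\leq a\leq m$ and $a<d$. If the bipartite graph between $C$ and $V(G)\setminus C$ is $(a,d)$-free, then $G-C$ is $(d-a)$-dependent.
\end{lemma}

\begin{proof}
Take the $(d,b)$-frame from Lemma~\ref{lm:homogeneous}, and let $T$ be an arbitrarily large finite set of positive rationals. We shall construct the required $(d-a,b)$-frame on $T$. For rational $w<0$, set
$$
y_{w,u}=\big(\alpha(u,w),\alpha(w,u)\big),\qquad y_w=(y_{w,u})_{u\in T}\in\F^{2d|T|}.
$$
The sequence $(y_w)_{w<0}$ is homogeneous, so its Zariski closure $Y$ is irreducible. We write points of $Y$ as $z=(z_u',z_u'')_{u\in T}$, where $z'_u$ corresponds to $\alpha(u,w)$ and $z''_u$ to $\alpha(w,u)$.

For any $w_1,\ldots,w_k<0$, the sequence $(y_{w_1,u},\ldots,y_{w_k,u})_{u>0}$ is also homogeneous. By Lemma~\ref{lm:sequence}(c), every permutation $\pi$ of $T$ preserves all integer polynomial relations between the $y_{w,u}$. It therefore induces an automorphism of the field generated by their coordinates. This extends to an automorphism $\sigma_\pi$ of $\F$ such that
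\begin{equation}
\sigma_\pi(y_{w,u})=y_{w,\pi(u)}\quad\text{for all }w<0,\ u\in T.
\label{eq:galois}
\end{equation}

An {\it arc} is a point $\gamma(t)$ of $Y$ with coordinates in $\F[[t]]$ such that $\gamma(0)$ is a smooth point of $Y$. Let $\rho_u(\gamma,j)$ be the dimension of the span of the coefficients of $t^0,\ldots,t^{j-1}$ in $\gamma'_u(t)$.

\begin{claim}
\label{cl:arc}
There are an arc $\gamma$, a rational $w_0<0$ with $\gamma(0)=y_{w_0}$, and integers $0\leq\ell_1<\ldots<\ell_a<J$ with the following property. For every $u\in T$ there is a basis of $\F^d$ in which
$$
\gamma_u'(t)=\big(t^{\ell_1}(1+O(t)),\ldots,t^{\ell_a}(1+O(t)),O(t^J),\ldots,O(t^J)\big).
$$
\end{claim}

\begin{proof}
Let $\rho_u(j)=\max_\gamma\rho_u(\gamma,j)$. By~\eqref{eq:galois}, the map $(z_u)_{u\in T}\mapsto(\sigma_\pi(z_{\pi^{-1}(u)}))_{u\in T}$ fixes every $y_w$. So it preserves $Y$ and its smooth locus, and takes arcs to arcs. Hence $\rho_u(j)=\rho(j)$ does not depend on $u$. Clearly, $\rho(0)=0$ and $\rho(j)\leq\rho(j+1)\leq\rho(j)+1$.

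We next show that $\rho(j)=d$ for large $j$. The $d$ coordinates of $z_u'$ are linearly independent functions on $Y$, since the vectors $\alpha(u,w)$, $w<0$, span $\F^d$. As $Y$ is irreducible, their expansions in local parameters $t_1,\ldots,t_r$ at a smooth point are linearly independent. After a linear change, these expansions have distinct least monomials in the graded lexicographic order. Substitute $t_i=t^{\lambda_i}$, with positive integer weights $\lambda_i$ for which these monomials remain the least ones and receive distinct weights. This gives an arc on which the $d$ coordinates are linearly independent.

Thus $\rho(J)=a$ for some $J$. The points over $\F[t]/(t^J)$ of a smooth irreducible variety form a Zariski locally trivial bundle over it, with affine spaces as fibres, and each of them lifts to $\F[[t]]$ (see~\cite[Section~2]{EM}). Apply this to the smooth locus of $Y$. The total space of the bundle is irreducible, and each condition $\rho_u(\gamma,j)=\rho(j)$, where $u\in T$ and $j\leq J$, defines a non-empty open subset of it. The intersection of these subsets projects onto a non-empty open subset of $Y$, which contains some $y_{w_0}$. So an arc $\gamma$ with $\gamma(0)=y_{w_0}$ satisfies all the conditions.

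Let $\ell_1<\ldots<\ell_a$ be the integers $j<J$ with $\rho(j+1)>\rho(j)$. The coefficients of $t^{\ell_1},\ldots,t^{\ell_a}$ in $\gamma'_u$ are independent. For $j<J$, the coefficient of $t^j$ is a combination of those among them with $\ell_k\leq j$. Extending them to a basis proves the claim.
\end{proof}

From now on, all vectors $\alpha(u,\cdot)$ with $u\in T$ are written in the basis chosen for $u$. This does not affect stresses. Let $s_1,\ldots,s_m$ be indeterminates, let $\mathbb K=\F(s_1,\ldots,s_m)$, and set
$$
f_i=(s_i^{\ell_1},\ldots,s_i^{\ell_a}),\qquad g_u=\alpha(w_0,u).
$$
Any $a$ of the $f_i$ are independent, since the exponents are distinct. Any $d$ of the $g_u$ are independent by Lemma~\ref{lm:homogeneous}. Permutations of the $f_i$ and, by~\eqref{eq:galois}, of the $g_u$ are induced by automorphisms of $\mathbb K$ that fix the other family. So these vectors define an $(a,d)$-product matroid.

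Fix an increasing copy of $G-C$ in $T$, and identify $C$ with $[m]$. Sending $C$ to any $w_1<\ldots<w_m<0$ gives an increasing copy of $G$, which has a stress. Since $C$ is independent, the corresponding minors are polynomials over $\F$ in $y_{w_1},\ldots,y_{w_m}$. By Lemma~\ref{lm:sequence}(b), they also vanish at $\gamma(s_1t),\ldots,\gamma(s_mt)$. Hence there is a non-zero $\omega:E(G)\to\mathbb K((t))$ such that
\begin{align}
\sum_{i\in N(u)\cap C}\omega_{iu}\,\gamma_u'(s_it)+\sum_{u'\in N(u)\setminus C}\omega_{uu'}\,\alpha(u,u')&=0\qquad(u\in V(G)\setminus C),\label{eq:at-u}\\
\sum_{u\in N(i)}\omega_{iu}\,\gamma_u''(s_it)&=0\qquad(i\in C).\label{eq:at-i}
\end{align}
Let $\mu_1$ be the least order in $t$ of the values of $\omega$ on edges meeting $C$, and let $\mu_2$ be the least order on the other edges. The order of $0$ is $\infty$.

Suppose that $\mu_2\geq\mu_1+J$. Then $\mu_1$ is finite. Let $\bar\omega_{iu}$ be the coefficient of $t^{\mu_1}$ in $\omega_{iu}$, with $\bar\omega_{iu}=0$ for non-edges. For $k\leq a$, the coefficient of $t^{\mu_1+\ell_k}$ in the $k$-th coordinate of~\eqref{eq:at-u} gives $\sum_i\bar\omega_{iu}s_i^{\ell_k}=0$. The coefficient of $t^{\mu_1}$ in~\eqref{eq:at-i} gives $\sum_u\bar\omega_{iu}g_u=0$. So $\bar\omega$ is a non-zero solution of~\eqref{eq:product} supported on an $(a,d)$-free graph, a contradiction.

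Therefore $\mu_2<\mu_1+J$. Let $\alpha'(u,u')$ consist of the last $d-a$ coordinates of $\alpha(u,u')$. This is a $(d-a,b)$-frame on $T$, and it does not depend on the chosen copy of $G-C$. In the last $d-a$ coordinates, the first sum in~\eqref{eq:at-u} has order at least $\mu_1+J>\mu_2$. Hence the coefficients of $t^{\mu_2}$ in the $\omega_{uu'}$ form a stress of our copy of $G-C$ in the frame $\alpha'$ over $\mathbb K$.
\end{proof}

\subsection{Random patterns}

For $I\subseteq[m]$, write $p_I=p^{|I|}(1-p)^{m-|I|}$. The next lemma is a capacity statement for product codes; see~\cite{PSZ} for other results of this kind.

\begin{lemma}
\label{lm:free}
Let $x\in(x_p,1)$ be rational, and let $\varepsilon\in(0,1)$. There exist positive integers $m$ and $a=xm$, and $\delta>0$, such that the following holds for all large $v$. Let $B$ be a bipartite graph with parts $[m]$ and $U$, where $|U|\leq v$. Suppose that, for every $I\subseteq[m]$, at most $p_I|U|+\delta v$ vertices of $U$ have neighbourhood $I$. Then $B$ is $(a,d)$-free for every $d\geq x(|U|+2\varepsilon v)$.
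\end{lemma}

\begin{proof}
Let $\theta=q(x)>p$ and $\varepsilon_1=x^2(\theta-p)/2$. Choose $m$ such that $xm$ is an integer and Lemma~\ref{lm:symmetric} applies to $(1,m-1)$-symmetric matroids with error $\varepsilon_1$. Set $\delta=\frac\varepsilon2\min_Ip_I$.

If $d\geq|U|$, then the second family of equations in~\eqref{eq:product} already shows that $B$ is $(a,d)$-free. Otherwise, let $n'=|U|+\lceil\varepsilon v\rceil$, so that $xn'\leq d<n'$. Restrict a given $(a,d)$-product matroid to a set $E=[m]\times T'$ with $|T'|=n'$. The restriction is a $(1,m-1)$-symmetric product matroid, and its rank is at least $(1-(1-x)^2)|E|=\theta|E|$.

By Lemma~\ref{lm:symmetric}, $\mathbb E\rk(E_\theta)\geq(\theta-\varepsilon_1)|E|$. In the notation of its proof, this says that $\int_0^\theta h_e(\tau)\,d\tau\leq\varepsilon_1$. As $h_e$ is non-decreasing, $h_e(p)\leq\varepsilon_1/(\theta-p)=x^2/2$. So the expected number of elements of $E_p$ that lie in circuits of $E_p$ is at most $x^2|E|/2$. Every circuit has more than $ad\geq x^2|E|$ elements. Hence $E_p$ is independent with probability at least $1/2$.

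With probability $1-o(1)$, every $I\subseteq[m]$ occurs as a column of $E_p$ at least $p_In'-\delta v\geq p_I|U|+\delta v$ times. In that case $E_p$ contains an image of $B$. Thus one image of $B$ is independent, and by symmetry all are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Fix a rational $x\in(x_p,1)$ and $\varepsilon\in(0,1)$, and take $m,a,\delta$ from Lemma~\ref{lm:free}. Split $V(F)$ into $O(\sqrt v)$ ordered groups of size at most $\sqrt v$, and expose the edges inside the groups. In each group, choose a maximal family of disjoint independent $m$-sets. Whp no group contains a clique of size $\log^2v$, so by Ramsey's theorem at most $(\log v)^{2m}$ vertices of each group remain uncovered. Let $C_1,\ldots,C_k$ be the chosen sets, listed group by group. Order $V(F)$ as $C_1,\ldots,C_k$, followed by the $o(v)$ uncovered vertices.

Let $U_i$ be the set of vertices after $C_i$. All but $o(v)$ of them lie in other groups than $C_i$, and their edges to $C_i$ have not been exposed. By Hoeffding's inequality and the union bound, whp the bipartite graph between $C_i$ and $U_i$ satisfies the assumption of Lemma~\ref{lm:free} for every $i$.

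Set $d_0=\lceil(x+2\varepsilon)v\rceil$ and $d_i=d_0-ia$. Then $d_i\geq x(v-im)+2\varepsilon v$, so the graph between $C_i$ and $U_i$ is $(a,d_{i-1})$-free. Suppose that $\tilde a_F\geq d_0$. By Lemma~\ref{lm:frame}, $F$ is $d_0$-dependent. By Lemma~\ref{lm:split} and induction, $F[U_i]$ is $d_i$-dependent for every $i\leq k$. But $|U_k|=o(v)<2\varepsilon v\leq d_k$, which contradicts Lemma~\ref{lm:homogeneous}. So whp $\tilde a_F<d_0$. It remains to let $x\to x_p$ and $\varepsilon\to0$.
\end{proof}

\section{Rigidity of typical graphs with added cliques}
\label{sc:rigidity}

Place the vertices at generic points $\xi_i\in\mathbb R^d$. The {\it $d$-dimensional rigidity matroid} is represented by assigning to an edge $ij$ the linear functional $z\mapsto(\xi_i-\xi_j)\cdot(z_i-z_j)$, where $z=(z_i)$ and $z_i\in\mathbb R^d$. We denote its rank function by $\rk_d$. A graph is {\it $d$-rigid} if it spans the complete graph on its vertex set, and {\it closed} if its edges form a flat. We recall some standard facts (see~\cite{GSS}).
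\begin{enumerate}
\item[(R1)] The rank of a graph depends only on its isomorphism type and is non-decreasing in $d$. For $n\geq d+1$, we have $\rk_d(K_n)=dn-\binom{d+1}2$. The same rank is attained at every placement that affinely spans $\mathbb R^d$.
\item[(R2)] Adding a new vertex of degree at most $d$ preserves independence. Consequently, if a closed graph contains a clique on more than $d$ vertices, then every vertex with at least $d$ neighbours in the clique is adjacent to all of its other vertices.
\end{enumerate}
Set $N=\binom v2$ and $\kappa(x)=x(1-x)^2/2$. For $d=\lfloor xv\rfloor$, we have $\rk_d(K_v)=q(x)N+O(v)$.

\begin{theorem}
\label{th:rigid}
Let $F\sim G(v,p)$. Fix an integer $b\geq0$, and $x\in(0,p)$ and $\eta\geq0$ such that $q(x)-\kappa(x)\eta<p$. Whp the following holds. For every union $P$ of at most $b$ cliques on subsets of $V(F)$ that has at least $\eta N$ edges, and for every pair $e$, the graph $(F\cup P)-e$ is $\lfloor xv\rfloor$-rigid.
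\end{theorem}

\begin{remark}
The case $\eta=0$ corresponds to the constant density case of a conjecture of Krivelevich, Lew and Michaeli~\cite{KLM}; see~\cite{JLV,KLM26,PP} for work on it. Here it serves only as a tool. We give a full proof because Section~\ref{sc:wsat} requires $\eta>0$, with a gain in dimension that does not depend on $b$. As in~\cite{LNPR,PP}, we first show that the closure is dense, and then that it is complete.
\end{remark}

The proof uses two lemmas. The first is based on a random vertex ordering, as in~\cite{Vil}.

\begin{lemma}
\label{lm:ordering}
Let $x\in(0,1)$ and $d=\lfloor xv\rfloor$. Every graph $S$ with $v$ vertices and $sN$ edges satisfies
$$
\rk_d(S)\geq\big(q(x)s+\kappa(x)s(1-s)\big)N-O(v).
$$
\end{lemma}

\begin{proof}
Order the vertices at random. At each vertex keep $d$ of the edges to earlier vertices, or all of them if there are fewer. By (R2), the resulting graph is independent. If $u$ has degree $\sigma_uv$, then its number of earlier neighbours is uniform on $\{0,\ldots,\sigma_uv\}$. Taking expectations,
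$$
\rk_d(S)\geq\frac v2\sum_u\psi(\sigma_u)-O(v),\qquad
\psi(\sigma)=\begin{cases}\sigma,&\sigma\leq x,\\ 2x-x^2/\sigma,&\sigma\geq x.\end{cases}
$$
For $\sigma\leq x$, we have $\psi(\sigma)-q(x)\sigma=(1-x)^2\sigma$. For $\sigma\geq x$, this difference equals $(1-\sigma)(2x-x^2-x^2/\sigma)\geq(1-\sigma)x(1-x)$. In both cases, it is at least $2\kappa(x)\sigma(1-\sigma)$.

Let $u_1,\ldots,u_4$ be independent uniform vertices, and let $I_j$ be the indicator of $u_ju_{j+1}\in E(S)$. Since $I_1$ and $I_3$ are independent,
$$
2s(1-s)-O(1/v)=\mathbb P(I_1\neq I_3)\leq\mathbb P(I_1\neq I_2)+\mathbb P(I_2\neq I_3)=\frac4v\sum_u\sigma_u(1-\sigma_u).
$$
Combining these estimates proves the lemma.
\end{proof}

The second lemma uses the duality between rigidity and symmetric products of vectors (see~\cite{BDGGL}). For $d<n/2$, a minimum degree condition for rigidity is proved in~\cite{JLV}; we need one that allows any ratio $d/n<1$.

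\begin{lemma}
\label{lm:dense}
Let $k=n-d-1\geq1$. If the complement $D$ of an $n$-vertex graph $G$ has maximum degree $\Delta\leq k^2/(8n)$, then $G$ is $d$-rigid.
\end{lemma}

\begin{proof}
Call $A\in\mathbb C^{n\times k}$ {\it bad} if $A^{\mathsf T}XA=0$ for some non-zero symmetric matrix $X$ supported on the edges of $D$. We first show that the bad matrices form a set of dimension less than $nk$.

A symmetric matrix of rank $r$ is determined by any $r$ of its rows that span its row space. So the admissible matrices $X$ of rank $r\geq1$ form a set of dimension at most $r\Delta$. Fix such an $X$, and write $X=B^{\mathsf T}B$, where $B\in\mathbb C^{r\times n}$ has rank $r$. The linear map $A\mapsto BA$ onto $\mathbb C^{r\times k}$ turns our condition into the condition that the column space of $BA$ is totally isotropic. Its dimension $j$ is then at most $\min\{r/2,k\}$. The totally isotropic $j$-subspaces of $\mathbb C^r$ form a variety of dimension $j(r-j)-\binom{j+1}2$. For a given $j$, the condition therefore has codimension
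$$
rk-jk-j(r-j)+\binom{j+1}2=(r-j)(k-j)+\binom{j+1}2.
$$
This is at least $rk/4$ if $j\leq k/2$, and greater than $k^2/8$ otherwise. In both cases it exceeds $rk^2/(8n)\geq r\Delta$, as required.

So there is a real matrix $A$ that is not bad and in which any $k$ rows are independent. The kernel of $A^{\mathsf T}$ has dimension $d+1$ and contains a vector without zero entries. Rescaling the rows of $A$, which does not affect badness, we may assume that this vector is $\mathbf1$. Extend it to a basis of the kernel. The other $d$ basis vectors are the coordinates of points $\xi_1,\ldots,\xi_n$ that affinely span $\mathbb R^d$.

Given $z_1,\ldots,z_n\in\mathbb R^d$, let $X_{ij}=(\xi_i-\xi_j)\cdot(z_i-z_j)$. Expanding the product and using the choice of the $\xi_i$, we get $A^{\mathsf T}XA=0$. If $X$ vanishes on the edges of $G$, then it is supported on $D$, and so $X=0$. Thus $G$ and $K_n$ have the same rank at this placement. The generic rank of $G$ is no smaller, and (R1) completes the proof.
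\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Write $d=\lfloor xv\rfloor$, $q=q(x)$ and $\kappa=\kappa(x)$. Fix $\theta\in(0,p)$ with $\theta>q-\kappa\eta$. Represent $F$ as the union of independent graphs $F_1\sim G(v,\theta)$ and $F_2\sim G(v,\theta')$, where $\theta'>0$ is a constant. For now, fix $P$ and $e$.

The cliques of $P$ divide the vertices into at most $2^b$ classes, according to which of the cliques contain them. Move all vertices of classes smaller than $\sqrt v$ into the largest class. This changes $P$ in $o(v^2)$ pairs; call the new graph $P'$. The contraction of the rigidity matroid by $P'$, together with the product of the symmetric groups of the classes, is $(4^b,\sqrt v-3)$-symmetric. By Lemma~\ref{lm:symmetric},
$$
\mathbb E\rk_d(F_1\cup P')\geq\min_{S\supseteq P'}\big(\rk_d(S)+\theta(N-|E(S)|)\big)-o(v^2).
$$
If $S\supseteq P'$ has $sN$ edges, then $s\geq\eta-o(1)$. By Lemma~\ref{lm:ordering}, the expression under the minimum is at least
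$$
\big(q+(1-s)(\kappa s+\theta-q)\big)N-O(v)\geq qN-o(v^2).
$$
All error terms are uniform in $P$. Changing one pair changes the rank by at most $1$. So, by the bounded differences inequality, for each fixed $\delta>0$,
$$
\rk_d((F_1\cup P)-e)\geq\rk_d(K_v)-\delta v^2
$$
with probability $1-e^{-\Omega(v^2)}$.

Condition on such an $F_1$, and fix a small $\beta>0$. Every closed graph containing $(F_1\cup P)-e$ is the closure of this graph together with at most $\delta v^2$ further pairs. So there are at most $\exp(O(\delta\log(1/\delta))v^2)$ such closed graphs. Each one that has at least $\beta^2v^2$ non-edges contains $F_2-e$ with probability at most $(1-\theta')^{\beta^2v^2-1}$. Take $\delta$ small in terms of $\beta$ and $\theta'$. Then, with probability $1-e^{-\Omega(v^2)}$, the closure $\Gamma$ of $(F\cup P)-e$ has fewer than $\beta^2v^2$ non-edges. There are at most $2^{bv}N$ choices of $P$ and $e$, so whp this holds for all of them.

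Let $U$ be the set of vertices with at most $\beta v$ non-neighbours in $\Gamma$. Then $|U|\geq(1-2\beta)v$. If $\beta$ is small enough in terms of $x$ and $p$, Lemma~\ref{lm:dense} shows that $\Gamma[U]$ is $d$-rigid, so $U$ is a clique of $\Gamma$. Whp $F$ has minimum degree $(p-o(1))v$, so every other vertex has at least $(p-2\beta-o(1))v\geq d$ neighbours in $U$. By (R2), $\Gamma$ is complete.
\end{proof}

\begin{corollary}
\label{cor:rank}
Let $F\sim G(v,p)$. Then whp $\tilde a_F=(x_p+o(1))v$.
\end{corollary}

\begin{proof}
Let $0<x<x_p$ and $d=\lfloor xv\rfloor$. By Theorem~\ref{th:rigid} with $b=\eta=0$, whp $F-e$ is $d$-rigid for every edge $e$. Then every copy of $F$ in $K_n$ is a cycle in the rigidity matroid, which is linear and has rank $dn-\binom{d+1}2$. So $\tilde a_F\geq d$. The opposite bound is Theorem~\ref{th:upper}.
\end{proof}

\section{Weak saturation number of typical graphs}
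\label{sc:wsat}

We now show that the true value of $c_F$ is larger.

\begin{theorem}
\label{th:lower}
For every $p\in(0,1)$ there exists $c>0$ such that, for $F\sim G(v,p)$, whp $c_F\geq(x_p+c)v$.
\end{theorem}

Let $x\in(0,1)$ and $d=\lfloor xv\rfloor$. A {\it body} of a graph $\Gamma$ that is closed in the $d$-dimensional rigidity matroid is a maximal clique with at least $v$ vertices. By (R2), a vertex outside a body has fewer than $d$ neighbours in it. In particular, distinct bodies share fewer than $d$ vertices. We shall follow the growth of bodies, in the spirit of the clique process of Balogh, Bollob\'as and Morris~\cite{BBM}.

\begin{lemma}
\label{lm:bodies}
For every $x\in(0,1)$ and $L\geq1$ there exists $\mu=\mu(x,L)$, independent of $v$, such that a vertex $y$ of degree at most $(L+1)v$ in a closed graph lies in at most $\mu$ bodies.
\end{lemma}

\begin{proof}
All bodies containing $y$ lie in the closed neighbourhood $U$ of $y$, and $|U|\leq(L+2)v$. Let $Z$ consist of $k$ independent uniform vertices of $U$. Given a body $B\ni y$, call a vertex $z\in U\setminus B$ {\it undetected} if it is adjacent to all of $Z\cap B$. Since $z$ has more than $(1-x)v$ non-neighbours in $B$, this happens with probability at most $(1-\frac{1-x}{L+2})^k$. Choose $k=k(x,L)$ so that this is less than $\frac{1-x}{2(L+2)}$. By Markov's inequality, with probability at least $1/2$ fewer than $(1-x)v$ vertices are undetected. In that case we call $B$ {\it good}.

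Fix $Z$ for which at least half of the bodies containing $y$ are good. If two distinct such bodies $B,B'$ satisfy $Z\cap B=Z\cap B'$, then all vertices of $B'\setminus B$ are undetected for $B$. There are more than $(1-x)v$ of them, so $B$ is not good. Hence at most $2^k$ bodies are good, and we may take $\mu=2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We first choose the constants. Set $\eta=(x_p^2/12)^2$ and
$$
p^*=p-6\sqrt\eta=2x_p(1-x_p)+x_p^2/2.
$$
By continuity, there is $x\in(x_p,p)$ with $q(x)-\kappa(x)\eta<p$. Since $q(x)-p<2(1-x_p)(x-x_p)$, we have
$$
1+\frac{q(x)-p}{p^*}<1+\frac{x-x_p}{x_p}=\frac x{x_p}.
$$
So we can choose $x^-\in(0,x_p)$, $L>1$ and $c>0$ such that
\begin{equation}
\frac{x(1-1/L)}{1+(q(x)-q(x^-))/p^*}>x_p+c.
\label{eq:constants}
\end{equation}
Let $\mu=\mu(x,L)$, $b=\lceil\mu^2/\eta\rceil$ and $d=\lfloor xv\rfloor$. Whp $F$ has $(p/2+o(1))v^2$ edges and satisfies the conclusion of Theorem~\ref{th:rigid} both for $(x,\eta,b)$ and for $(x^-,0,0)$. Fix such an $F$. By (R1), for every edge $e$ of $F$,
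\begin{equation}
\rk_d(K_v)-\rk_d(F-e)\leq\rk_d(K_v)-\rk_{\lfloor x^-v\rfloor}(K_v)=\big(q(x)-q(x^-)+o(1)\big)\frac{v^2}2.
\label{eq:flex}
\end{equation}

Let $H$ be a weakly $F$-saturated graph on $[n]$, where $n\geq v$. We grow a graph $\Gamma$ on $[n]$ that is closed in the $d$-dimensional rigidity matroid. Initially, it is the closure of the union of $H$ and the clique on $[v]$. At each moment, $K$ denotes the unique body containing $[v]$, and a pair is {\it covered} if it lies inside a body. As $\Gamma$ grows, $K$ can only grow, and covered pairs stay covered. We repeat the following steps for as long as one of them applies, always preferring the first.

\smallskip
{\it Step A.} Suppose that some $y\notin K$ has degree greater than $(L+1)v$ in $\Gamma$. Join $y$ to $d$ vertices of $K$ and take the closure. By (R2), $y$ enters $K$.

\smallskip
{\it Step B.} Suppose that some pair is neither covered nor an edge of $H$. Let $e$ be the first such pair in the order in which the non-edges of $H$ are restored, and let $F'$ be a copy of $F$ that it completes. Every edge of $F'-e$ is covered or belongs to $H$, so $F'-e\subseteq\Gamma$. Add all pairs inside $V(F')$ to $\Gamma$ and take the closure.

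\smallskip
Before Step B, the set $V(F')$ is not a clique of $\Gamma$, since otherwise $e$ would be covered. So every step enlarges $\Gamma$. The process terminates, and it does so with $\Gamma=K_n$. We now estimate how much the steps increase the rank.

\begin{claim}
\label{cl:A}
Step A is performed at most $n/L$ times.
\end{claim}

\begin{proof}
The quantity $\sum_{z\in[n]}\min\{d,|N_\Gamma(z)\cap K|\}$ never decreases and is at most $vn$. Before Step A, the vertex $y$ has at least $Lv$ neighbours outside $K$, and each of them has fewer than $d$ neighbours in $K$. When $y$ enters $K$, the quantity increases by at least $Lv$.
\end{proof}

\begin{claim}
\label{cl:B}
Each Step B covers at least $(p^*-o(1))v^2/2$ previously uncovered edges of $H$.
\end{claim}

\begin{proof}
Consider $\Gamma$ just before the step. The intersections of $V(F')$ with bodies are cliques of $\Gamma$. Any $b$ or fewer cliques of $\Gamma$ inside $V(F')$ together contain fewer than $\eta N$ pairs. Indeed, otherwise $\Gamma[V(F')]$ would be $d$-rigid by Theorem~\ref{th:rigid}, and hence complete. In particular, $|V(F')\cap K|\leq\sqrt\eta\,v+1$. So at most $\sqrt\eta\,v^2+v$ pairs inside $V(F')$ meet $K$.

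Let $S=V(F')\setminus K$. Since Step A does not apply, Lemma~\ref{lm:bodies} gives $\sum_B|B\cap S|\leq\mu v$, where the sum is over all bodies. At most $\mu^2/\eta\leq b$ of the sets $B\cap S$ have size at least $\eta v/\mu$, and these contain fewer than $\eta v^2/2$ pairs in total. The smaller sets contain at most $\frac12\cdot\frac{\eta v}\mu\cdot\mu v=\eta v^2/2$ pairs.

Altogether, at most $3\sqrt\eta\,v^2$ pairs inside $V(F')$ are covered, provided that $v$ is large. So at least $|E(F)|-1-3\sqrt\eta\,v^2=(p^*-o(1))v^2/2$ edges of $F'-e$ are uncovered. They all belong to $H$, and the step covers them.
\end{proof}

The initial rank is at most $|E(H)|+\binom v2$. Each Step A adds at most $d$ to it. Since $F'-e\subseteq\Gamma$, each Step B adds at most the left-hand side of~\eqref{eq:flex}, by submodularity. By Claim~\ref{cl:B}, Step B is performed at most $2|E(H)|/((p^*-o(1))v^2)$ times. Together with Claim~\ref{cl:A}, this gives
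$$
dn-\binom{d+1}2\leq|E(H)|+\binom v2+\frac{dn}L+\left(\frac{q(x)-q(x^-)}{p^*}+o(1)\right)|E(H)|,
$$
where the $o(1)$ term tends to $0$ as $v\to\infty$ and does not depend on $n$ or $H$. Take $H$ with $\wsat(K_n,F)$ edges, divide by $n$, and let $n\to\infty$. By~\eqref{eq:constants}, we obtain $c_F\geq(x_p+c)v$ for large $v$.
\end{proof}

Corollary~\ref{cor:rank}, Theorem~\ref{th:lower} and the construction in the Appendix together prove Theorem~\ref{th:main}.

\section{Open questions}
\label{sc:open}

We have determined $\tilde a_F$ asymptotically for almost all $F$, but not $c_F$. The constant $c$ given by our proof is very small, and we have not tried to optimise the upper bound. Does $c_F/v$ converge in probability for $F\sim G(v,1/2)$, and what is the limit?

The proof of Theorem~\ref{th:upper} relies on polynomial identities, so it says nothing about non-representable matroids. Can such matroids give a slope larger than $(x_p+\varepsilon)v$ for a typical $F$, with a constant $\varepsilon>0$? We also do not know the answer for the multigraph and polymatroid methods of~\cite{Ter,TZ}, even when the edges are represented by subspaces of a vector space.

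Finally, it would be interesting to treat sparse patterns. If $F$ is a random $\delta$-regular graph, where $\delta\geq4$ is fixed, is it true that whp $\tilde a_F=\lfloor\delta/2\rfloor<c_F$?

\section*{Appendix: a construction below the minimum degree bound}

We prove the upper bound on $c_F$ in Theorem~\ref{th:main}. Let $\delta$ be the minimum degree of $F$. Recall that a vertex with at least $\delta-1$ neighbours in a clique of size at least $v$ can be joined to the whole clique, by letting it play the role of a vertex of minimum degree. We say that such a vertex is {\it absorbed}.

Choose adjacent vertices $u,w$ of $F$. Let $S$ consist of $u$ and all neighbours of $u$ that are neither equal nor adjacent to $w$. Thus $w\notin S$, and $u$ is the only neighbour of $w$ in $S$. By the Chernoff bound, whp all degrees are $(p+o(1))v$ and, for every choice of $u,w$, we have $s:=|S|=(p(1-p)+o(1))v$ and every vertex of $S\setminus\{u\}$ has $ps+o(v)$ neighbours in $S$. Hence $S$ meets $psv-ps^2/2+o(v^2)$ edges. Moreover, there is an integer $k=ps+o(v)$ such that every vertex of $S\setminus\{u\}$ has at least $\delta-k$ neighbours outside $S$.

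Suppose that the process has already produced a clique $K$ on at least $2v$ vertices. Embed $F-S$ into $K$. Add, as new vertices, the set $S\setminus\{u\}$ and $k$ copies $u_1,\ldots,u_k$ of $u$. Put into the initial graph all edges of $F$ that meet $S$, giving each $u_i$ the edges of $u$.

Let $y\in K$ lie outside the image of $F-S$. The edge $u_iy$ completes a copy of $F$ in which $u_i$ plays the role of $u$ and $y$ that of $w$. So each $u_i$ gains at least $v$ neighbours in $K$ and is absorbed. After that, every vertex of $S\setminus\{u\}$ has at least $(\delta-k)+k$ neighbours in the clique, and is absorbed too.

We have enlarged the clique by $s+k-1$ vertices, using $psv-ps^2/2+kpv+o(v^2)$ initial edges. Start from $K_{2v}$ and repeat this operation. The $O(1)$ vertices left at the end are absorbed at a cost of $O(1)$ edges, as $n\to\infty$. Therefore
$$
c_F\leq pv-\frac{ps^2}{2(s+k)}+o(v)=\left(p-\frac{p^2(1-p)}{2(1+p)}+o(1)\right)v.
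$$

\end{document}
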